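\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand\CC{\mathbb{C}}
\newcommand\NN{\mathbb{N}}
\newcommand\longto{\longrightarrow}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ext}{ext}
\newcommand{\clmn}{c_{\lambda,\mu}^\nu}
\newcommand{\clmnpq}{c_{\lambda(p,q),\mu(p,q)}^{\nu(p,q)}}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1. #2}\par\nobreak\smallskip}

\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{exple}{Example}

\begin{document}

\title[Bidilation via a double cover]{Bidilation of Littlewood-Richardson coefficients via a double cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

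\begin{abstract}
For a partition $\lambda$, let $\lambda(p,q)$ be obtained by replacing each box of its Young diagram with a rectangle of $p$ columns and $q$ rows. Chaput and Ressayre proved that if the Littlewood-Richardson coefficient $\clmn$ equals $2$, then $\clmnpq=\binom{p+q}{q}$. Their proof starts from the case $q=1$, a theorem of Ikenmeyer and Sherman, and also needs Fulton's conjecture and the structure of the Horn cone.

We give a short proof that uses none of these results. The hypothesis says that a certain incidence variety is generically a double cover of an affine space. The involution of this cover yields the case $q=1$, and an induction on subrepresentations of a quiver yields the rest.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a complex vector space of dimension $n$. The irreducible polynomial representations of $\GL(E)$ are the Schur modules $S^\lambda E$, indexed by the partitions $\lambda=(\lambda_1\geq\cdots\geq\lambda_n\geq0)$. The Littlewood-Richardson coefficient $\clmn$ is the multiplicity of $S^\nu E$ in $S^\lambda E\otimes S^\mu E$. We write $\lambda(p,q)$ for the partition obtained from $\lambda$ by multiplying every part by $p$ and listing it $q$ times.

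The behaviour of the coefficients equal to $1$ is given by Fulton's conjecture, proved in \cite{KTW} and again in \cite{Bel07,Res,BKR}. Its two-parameter form was noted in \cite{CR}:

\begin{theo}\label{th:one}
If $\clmn=1$, then $\clmnpq=1$ for all $p,q\geq1$.
\end{theo}

The next case was conjectured by King, Tollu and Toumazet \cite{KTT}. Ikenmeyer \cite{Ike} proved it combinatorially, and Sherman \cite{She15,She17} proved it geometrically and extended it to quivers:

\begin{theo}\label{th:two}
If $\clmn=2$, then $c_{p\lambda,p\mu}^{p\nu}=p+1$ for all $p\geq1$.
\end{theo}

The purpose of this paper is to give a simpler proof of the following generalization, due to Chaput and Ressayre \cite{CR}:

\begin{theo}\label{th:main}
If $\clmn=2$, then for all $p,q\geq 1$,
$$
\clmnpq=\binom{p+q}{q}.
$$
\end{theo}

The proof in \cite{CR} takes Theorems~\ref{th:one} and~\ref{th:two} as inputs. It combines them with the Horn inequalities, the factorization of the coefficients on the faces of the Horn cone, theorems of Luna, Kempf and Teleman, and the computation of a normalizer. None of this is used here, and Theorems~\ref{th:one} and~\ref{th:two} are reproved on the way. Beyond textbook material we quote two general facts, neither of which concerns small coefficients or dilations. One is the quiver form of the classical equality between tensor product multiplicities and Schubert intersection numbers (Theorem~\ref{th:DSW}). The other is King's description of stable points (Theorem~\ref{th:King}).

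\bigskip

Here is the idea. For a suitable quiver and dimension vectors $\alpha,\beta$, the number $\clmnpq$ is the dimension of a space $R_p(q\beta)$ of semi-invariant functions on the representations of dimension $q\beta$. The hypothesis $\clmn=2$ means that a general representation $M$ of dimension $\alpha+\beta$ has exactly two subrepresentations $V,V'$ of dimension $\alpha$. Let $F$ be an element of $R_p(\beta)$ divided by the $p$-th power of an element of $R_1(\beta)$. By looking at its poles, we show that $F(M/V')$ depends only on the isomorphism class of $V$. Restricting this to the divisor where $V=V'$ shows that $F$ is constant on the general members of the pencil $R_1(\beta)$. This leads to $R_p(\beta)=\Sym^p\CC^2$, which is Theorem~\ref{th:two}.

Next, the linear growth of $\dim R_p(\beta)$ forces an element of $R_p(q\beta)$ to be determined by its values on direct sums of $q$ representations of dimension $\beta$. We obtain
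$$
R_p(q\beta)\simeq\Sym^q(\Sym^p\CC^2),
$$
whose dimension is the expected binomial. The proof works for any quiver without oriented cycles. A reader who takes Theorem~\ref{th:two} for granted, as \cite{CR} does, may skip Section~\ref{sec:cover}.

Several ideas are borrowed. The translation to quivers is that of Derksen and Weyman \cite{DW00}. Explaining the binomial by restriction to direct sums is the idea of \cite{CR}. Our proof that this restriction is injective adapts the $\sigma$-stable decomposition of \cite[Section~3]{DW11}. Lemma~\ref{lem:rigid} is the degree two version of the argument by which Belkale, Kumar and Ressayre \cite[Proposition~3.1]{BKR} deduce Fulton's conjecture from a birational morphism. To our knowledge, the use of the involution $V\leftrightarrow V'$ to prove Theorem~\ref{th:two} is new.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Semi-invariants of quivers}

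\subsection{Notation}

Let $Q$ be a finite quiver without oriented cycles, with vertex set $Q_0$. An arrow $a$ goes from $ta$ to $ha$. For $\beta\in\NN^{Q_0}$, the group $\GL(\beta)=\prod_x\GL_{\beta(x)}(\CC)$ acts by base change on
$$
\Rep(\beta)=\bigoplus_a\Hom(\CC^{\beta(ta)},\CC^{\beta(ha)}).
$$
As there is no oriented cycle, every orbit closure contains $0$, so invariant polynomials are constant. A \emph{semi-invariant} is a polynomial on which the group acts by a character. The group being connected, every factor of a nonzero semi-invariant is a semi-invariant.

For $V\in\Rep(\alpha)$ and $W\in\Rep(\beta)$, consider the linear map
$$
\begin{array}{rccc}
d_{V,W}:&\bigoplus_x\Hom(V_x,W_x)&\longto&\bigoplus_a\Hom(V_{ta},W_{ha})\\[1mm]
&\phi&\longmapsto&(W_a\phi_{ta}-\phi_{ha}V_a)_a.
\end{array}
$$
Its kernel is the space $\Hom_Q(V,W)$ of morphisms of representations. The dimension of its source minus that of its target is the Euler form
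$$
\langle\alpha,\beta\rangle=\sum_x\alpha(x)\beta(x)-\sum_a\alpha(ta)\beta(ha).
$$
We write $\ext(\alpha,\beta)=0$ if $d_{V,W}$ is surjective for some $(V,W)$. By taking direct sums, this implies $\ext(k\alpha,l\beta)=0$ for all $k,l\geq1$.

\subsection{The incidence variety}\label{sec:Z}

The following construction is Schofield's \cite{Sch92}. Set $X=\Rep(\alpha+\beta)$, $G=\GL(\alpha+\beta)$ and
$$
Z=\{(M,V)\,:\,M\in X,\ V\subset M\text{ a subrepresentation of dimension }\alpha\}.
$$
This is a $G$-homogeneous vector bundle over a product of Grassmannians. So $Z$ is smooth and irreducible, and the projection $\pi:Z\longto X$ is proper. The fiber $Z_0$ of the bundle over the standard subspaces consists of the block matrices
$$
M=\begin{pmatrix}V&e\\0&W\end{pmatrix},\qquad V\in\Rep(\alpha),\quad W\in\Rep(\beta),\quad e\text{ arbitrary}.
$$
At any point $(M,V)$ of $Z$ we write $W=M/V$, and view $(V,W)$ as a point of $\Rep(\alpha)\times\Rep(\beta)$ defined up to base change. An invariant rational function of $(V,W)$ thus gives a $G$-invariant rational function on $Z$. Likewise, an invariant closed subset of $\Rep(\alpha)\times\Rep(\beta)$ gives a closed subset of $Z$, and this preserves codimension and irreducibility.

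\begin{lemma}\label{lem:dpi}
The kernel and cokernel of the differential of $\pi$ at $(M,V)$ are isomorphic to those of $d_{V,W}$. In particular, $\pi$ is surjective if and only if $\ext(\alpha,\beta)=0$.
\end{lemma}

\begin{proof}
We may assume that the point lies in $Z_0$. A neighborhood of $Z_0$ is parametrized by letting the matrices $\left(\begin{smallmatrix}1&0\\ \phi&1\end{smallmatrix}\right)\in G$ act on $Z_0$. In these coordinates $\pi$ is the identity on $Z_0$, and its lower left block is $-d_{V,W}(\phi)$ to first order in $\phi$. This gives the first assertion. The second follows by generic smoothness and properness.
\end{proof}

\subsection{Semi-invariants}

Fix $\alpha$, and write $\sigma(\gamma)=\langle\alpha,\gamma\rangle=\sum_x\sigma_x\gamma(x)$. For a dimension vector $\beta$ with $\sigma(\beta)=0$, let $R_p(\beta)$ be the space of polynomials $s$ on $\Rep(\beta)$ such that
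$$
s(g\cdot W)=\prod_x\det(g_x)^{-p\sigma_x}\,s(W)\qquad\text{for all }g\in\GL(\beta).
$$
If $V\in\Rep(p\alpha)$ and $W\in\Rep(\beta)$, then $d_{V,W}$ is a square matrix. Following \cite{Sch91}, set
$$
\theta(V,W)=\det d_{V,W}.
$$
This is a semi-invariant in each variable, and $\theta(V,\cdot)\in R_p(\beta)$. It vanishes exactly when $\Hom_Q(V,W)\neq0$. Up to a constant sign, it is multiplicative on direct sums in either variable, whenever the factors are defined.

\begin{theo}[{\cite[Theorem~1]{DSW}}]\label{th:DSW}
If $\langle\alpha,\beta\rangle=0$, the general fiber of $\pi$ has exactly $\dim R_1(\beta)$ points.
\end{theo}

If $V_1,\dots,V_N$ are the points of the fiber over a general $M$, then $\theta(V_i,M/V_i)\neq0$ by Lemma~\ref{lem:dpi}. For $i\neq j$ the map $V_i\to M/V_j$ is nonzero, so $\theta(V_i,M/V_j)=0$. Hence the $\theta(V_i,\cdot)$ form a basis of $R_1(\beta)$, as observed in \cite{Bel04,DSW}. Replacing $\alpha$ by $p\alpha$, we recover a result of \cite{DW00}:
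\begin{equation}\label{eq:span}
R_p(\beta)\text{ is spanned by the }\theta(V,\cdot),\quad V\in\Rep(p\alpha).
\end{equation}

\subsection{Stability}

We still assume that $\sigma(\beta)=0$.

\begin{lemma}\label{lem:split}
Let $s\in R_p(\beta)$ with $p\geq1$, and let $W=\left(\begin{smallmatrix}W'&e\\0&W''\end{smallmatrix}\right)\in\Rep(\beta)$, with $W'$ of dimension $\beta'$. If $\sigma(\beta')>0$, then $s(W)=0$. If $\sigma(\beta')=0$, then $s(W)=s(W'\oplus W'')$.
\end{lemma}

\begin{proof}
Acting by a scalar $z$ on the first block gives $s(W)=z^{p\sigma(\beta')}\,s\left(\begin{smallmatrix}W'&ze\\0&W''\end{smallmatrix}\right)$. Let $z$ tend to $0$.
\end{proof}

A nonzero representation of dimension $\beta$ is \emph{stable} if $\sigma$ is negative on the dimensions of its proper nonzero subrepresentations. A nonzero morphism between stable representations is an isomorphism, as one sees by evaluating $\sigma$ on its image. In particular their endomorphisms are scalars. King showed that they are the stable points, in the sense of Geometric Invariant Theory, for $\GL(\beta)/\CC^*$. We use this in the following form.

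\begin{theo}[{\cite[Sections~2 and~3]{King}}]\label{th:King}
If stable representations of dimension $\beta$ exist, their isomorphism classes form an open subset of $\Proj\bigoplus_pR_p(\beta)$, of dimension
$$
\dim\Rep(\beta)-\dim\GL(\beta)+1=1-\langle\beta,\beta\rangle.
$$
\end{theo}

\section{Quiver formulation of the main theorem}

Let $\lambda,\mu,\nu$ have at most $n$ parts, with $|\nu|=|\lambda|+|\mu|$. Set $m=\nu_1$ and
$$
\lambda^1=\lambda,\qquad\lambda^2=\mu,\qquad\lambda^3=(m-\nu_n,\dots,m-\nu_1),
$$
so that $\sum_j|\lambda^j|=nm$. Let $Q$ consist of three arms $x^j_1\to\cdots\to x^j_n\to o$, for $j=1,2,3$, with common end $o$. With the convention $\lambda^j_{n+1}=0$, define
$$
\beta(x_i^j)=i,\qquad\beta(o)=n,\qquad
\alpha(x^j_i)=\lambda^j_1-\lambda^j_{i+1},\qquad\alpha(o)=\sum_j\lambda^j_1-m.
$$
Note that $\alpha(o)\geq0$, because $n\lambda_1^j\geq|\lambda^j|$. We find $\sigma_{x_i^j}=\lambda^j_i-\lambda^j_{i+1}$ and $\sigma_o=-m$, hence $\sigma(\beta)=0$. We claim that
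\begin{equation}\label{eq:LR}
\dim R_p(q\beta)=\clmnpq.
\end{equation}

The computation is the one in \cite{DW00}. Let $E_x=\CC^{q\beta(x)}$. The left-hand side is the multiplicity of $\bigotimes_x(\det E_x)^{p\sigma_x}$ in $\CC[\Rep(q\beta)]$. By Cauchy's formula, this ring is the direct sum of the modules $\bigotimes_aS^{\kappa(a)}E_{ta}\otimes S^{\kappa(a)}E_{ha}^*$, over all labellings $\kappa$ of the arrows by partitions. By Schur's lemma at $x_i^j$, the outgoing label must be the incoming one (empty if $i=1$) with $p(\lambda_i^j-\lambda^j_{i+1})$ columns of height $qi$ added, and this vertex then contributes multiplicity one. So the last arrow of the $j$-th arm has label $\lambda^j(p,q)$. What remains is the multiplicity of $(\det E_o^*)^{pm}$ in $\bigotimes_jS^{\lambda^j(p,q)}E_o^*$. Since $S^{\lambda^3(p,q)}E_o^*\simeq S^{\nu(p,q)}E_o\otimes(\det E_o^*)^{pm}$, we get \eqref{eq:LR}.

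Theorem~\ref{th:main} is therefore a special case of the next statement.

\begin{theo}\label{th:quiver}
Let $Q$ be a quiver without oriented cycles, and let $\langle\alpha,\beta\rangle=0$. If $\dim R_1(\beta)=2$, then $R_p(q\beta)\simeq\Sym^q(\Sym^pR_1(\beta))$ for all $p,q\geq1$.
\end{theo}

\section{Preparation: the double cover}\label{sec:cover}

In this section we assume that $\dim R_1(\beta)=2$, and we treat the case $q=1$.

\begin{prop}\label{prop:q1}
For all $p\geq1$, the product map $\Sym^pR_1(\beta)\longto R_p(\beta)$ is an isomorphism.
\end{prop}

\subsection{The factors of $\theta$}

Write a basis of $R_1(\beta)$ as $(ug_0,ug_1)$, with $g_0$ and $g_1$ coprime. Expanding $\theta(V,\cdot)$ in this basis, we get, on $\Rep(\alpha)\times\Rep(\beta)$,
$$
\theta(V,W)=u(W)\,v(V)\,b(V,W),\qquad b(V,W)=f_0(V)g_1(W)-f_1(V)g_0(W),
$$
with $f_0$ and $f_1$ coprime. All these polynomials are semi-invariants. By \eqref{eq:span}, $f_0$ and $f_1$ are linearly independent, as are $g_0$ and $g_1$.

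\begin{lemma}\label{lem:irred}
The polynomial $b$ is irreducible and does not divide $uv$.
\end{lemma}

\begin{proof}
A factor of $b$ that depends only on $W$ divides $g_0$ and $g_1$, so it is constant. The same holds for $V$. As $b$ is not constant, it does not divide $uv$.

Suppose that $b=b_1b_2$ with nonconstant factors, and let $L_i$ be the span of the polynomials $b_i(V,\cdot)$. By the above, $b_i$ is not a function of $V$ times a function of $W$, so $\dim L_i\geq2$. Comparing leading monomials, we see that the span $L_1L_2$ of the products has dimension at least $3$. But $\GL(\beta)$ acts on $L_i$ by the same character as on $b_i$, so $uL_1L_2\subset R_1(\beta)$, a contradiction.
\end{proof}

Thus $D=\{b=0\}$ is an irreducible divisor of $Z$.

\subsection{The involution}

By Theorem~\ref{th:DSW}, $\pi$ is generically finite of degree $2$. Let $X^\circ\subset X$ be the open set over which its fibers are finite, and $Z^\circ=\pi^{-1}(X^\circ)$. The proper closed subset $Z\setminus Z^\circ$ maps onto $X\setminus X^\circ$ with fibers of positive dimension, so $X\setminus X^\circ$ has codimension at least $2$.

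Write $\CC(Z)=\CC(X)(\sqrt\Delta)$, where $\Delta$ is a nonconstant squarefree polynomial on the affine space $X$. Being smooth and finite over $X^\circ$, the variety $Z^\circ$ is the normalization of $X^\circ$ in this field:
$$
Z^\circ\simeq\{(M,y)\in X^\circ\times\CC\,:\,y^2=\Delta(M)\}.
$$
Let $\iota$ be the involution $y\mapsto-y$. It is the only nontrivial automorphism of $Z^\circ$ over $X^\circ$, so it commutes with $G$. Its fixed locus $\{y=0\}$ is nonempty, since the hypersurface $\{\Delta=0\}$ meets $X^\circ$. This locus is also the critical locus of $\pi$ in $Z^\circ$, which is $Z^\circ\cap\{\theta=0\}$ by Lemma~\ref{lem:dpi}. We write $\iota(M,V)=(M,V')$ and $W'=M/V'$.

\begin{lemma}\label{lem:iota}
The following hold.
\begin{enumerate}
\item At every point of $Z^\circ$, we have $b(V,W')=0$.
\item The fixed locus of $\iota$ is $D\cap Z^\circ$, and it is dense in $D$.
\item $Z^\circ$ is contained in $\{uv\neq0\}$, and its complement there has codimension at least $2$.
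\end{enumerate}
\end{lemma}

\begin{proof}
At a general point, $V\neq V'$ and $u(W')v(V)\neq0$. The map $V\to M/V'$ is then nonzero, so $\theta(V,W')=0$ and $b(V,W')=0$. This gives (1) by continuity.

By (1), every fixed point lies in $D$. Conversely, $\theta$ vanishes on $D$. So the fixed locus is $D\cap Z^\circ$, a nonempty open subset of the irreducible $D$. This is (2).

By Lemma~\ref{lem:irred}, the components of $\{uv=0\}$ are divisors other than $D$. They miss $Z^\circ$, because $Z^\circ\cap\{\theta=0\}\subset D$. Conversely, an irreducible divisor that misses $Z^\circ$ has an image of codimension at least $2$, so it lies in the critical locus $\{\theta=0\}$. It is not $D$, so it lies in $\{uv=0\}$. This proves (3).
\end{proof}

\begin{lemma}\label{lem:rigid}
Every $\GL(\beta)$-invariant regular function $h$ on $\{u\neq0\}\subset\Rep(\beta)$ is constant.
\end{lemma}

\begin{proof}
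By Lemma~\ref{lem:iota}(3), $h$ defines a $G$-invariant regular function on $Z^\circ$. The sum and the product of $h$ and $h\circ\iota$ descend to $X^\circ$. They extend to invariant polynomials on $X$, so they are constant. Thus $h$ takes at most two values on the dense subset $Z^\circ$ of $Z$, and it is constant.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:q1}}

The function $t=g_1/g_0$ is not constant, hence transcendental over $\CC$, so the product map is injective. To prove surjectivity, take a nonzero $s\in R_p(\beta)$ and consider the invariant rational function
$$
F(W)=\frac{s(W)}{u(W)^p\,g_0(W)^p}.
$$

\step{1}{$F(W')$ depends only on $V$.}

On $Z^\circ$, the function $F\circ\iota=F(W')$ is regular wherever $g_0(W')\neq0$, by Lemma~\ref{lem:iota}(3). If $g_0(W')=0$ and $f_0(V)\neq0$, Lemma~\ref{lem:iota}(1) gives $g_1(W')=0$. This happens only in codimension at least $2$, since $g_0,g_1$ are coprime and $\iota$ is an automorphism. By Lemma~\ref{lem:iota}(3) and the smoothness of $Z$, it follows that $F\circ\iota$ extends to a $G$-invariant regular function $\Phi$ on $\{uvf_0\neq0\}\subset Z$.

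Restrict $\Phi$ to $Z_0$, where it is a function of $(V,W,e)$. The scalars of $\GL(\beta)$ fix $V$ and $W$ and rescale $e$, so $\Phi$ does not depend on $e$. For fixed $V$, it is an invariant regular function of $W$ on $\{u\neq0\}$, hence constant by Lemma~\ref{lem:rigid}. So $\Phi=\Phi(V)$.

\step{2}{$F$ is a rational function of $t$.}

By Lemma~\ref{lem:iota}(2), $F$ and $\Phi$ agree on $D\cap\{uvf_0g_0\neq0\}$. In other words, if $ug_0$ does not vanish at $W$ and $vf_0$ does not vanish at $V$, then
$$
t(W)=\frac{f_1(V)}{f_0(V)}\quad\Longrightarrow\quad F(W)=\Phi(V).
$$
On $\{vf_0\neq0\}$, the nonconstant function $f_1/f_0$ omits only finitely many values. So $F$ is constant on all but finitely many fibers of $t:\{ug_0\neq0\}\longto\CC$. The closure of the image of $(t,F)$ is therefore a curve that projects birationally to the $t$-line, and $F\in\CC(t)$.

\step{3}{Removing the denominator.}

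By Step 2, there are coprime binary forms $A$ and $B$, with $\deg A-\deg B=p$, such that
$$
s\cdot B(g_0,g_1)=u^p\,A(g_0,g_1).
$$
Suppose that $B$ has a linear factor $\ell$. The form $A$ is a product of linear forms not proportional to $\ell$, and $g_0,g_1$ are coprime. So $\ell(g_0,g_1)$ is coprime to $A(g_0,g_1)$, and it divides $u^p$. By Lemma~\ref{lem:rigid}, both invariant functions $g_i/\ell(g_0,g_1)$ are constant, which contradicts the linear independence of $g_0$ and $g_1$. Hence $B$ is constant, and $s$ is a scalar multiple of $A(ug_0,ug_1)$.\qed

\section{Proof of the main theorem}

\subsection{Restriction to direct sums}

For any $\beta$ with $\sigma(\beta)=0$, define
$$
\rho:R_p(q\beta)\longto R_p(\beta)^{\otimes q},\qquad
\rho(s)(W_1,\dots,W_q)=s(W_1\oplus\cdots\oplus W_q).
$$

\begin{prop}\label{prop:inj}
Let $\beta\neq0$ satisfy $\sigma(\beta)=0$, $R_1(\beta)\neq0$, and $\dim R_p(\beta)\leq p+1$ for all $p\geq1$. Then $\rho$ is injective for all $p,q\geq1$.
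\end{prop}

\begin{proof}
We use induction on $\sum_x\beta(x)$.

\medskip
\noindent\underline{Case 1:} $\beta=\beta'+\beta''$ with $\beta',\beta''\neq0$, $\sigma(\beta')=0$ and $\ext(\beta',\beta'')=0$.

We first check the hypotheses for $\beta'$ and $\beta''$. By \eqref{eq:span}, $\theta(V,W)\neq0$ for some $V\in\Rep(\alpha)$ and $W\in\Rep(\beta)$. By Lemmas~\ref{lem:dpi} and~\ref{lem:split}, we may take $W=W'\oplus W''$, with summands of dimensions $\beta'$ and $\beta''$. Then $\theta(V,W')\,\theta(V,W'')\neq0$, so $R_1(\beta')\neq0$. The image of
$$
R_p(\beta)\longto R_p(\beta'),\qquad s\longmapsto s(\,\cdot\oplus W'')
$$
contains $\theta(U,\cdot)$ for every $U\in\Rep(p\alpha)$ with $\theta(U,W'')\neq0$. These $U$ are dense, since $V^{\oplus p}$ is one of them. By \eqref{eq:span} the map is onto, so $\dim R_p(\beta')\leq p+1$. The same argument applies to $\beta''$.

Now let $s\in\ker\rho$. The function $s(M'\oplus M'')$ on $\Rep(q\beta')\times\Rep(q\beta'')$ belongs to $R_p(q\beta')\otimes R_p(q\beta'')$. It is killed by the tensor product of the maps $\rho$ for $\beta'$ and $\beta''$, as one sees by grouping the summands in pairs. By induction it is zero. Since $\ext(q\beta',q\beta'')=0$, every representation of dimension $q\beta$ has a subrepresentation of dimension $q\beta'$, and Lemma~\ref{lem:split} gives $s=0$.

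\medskip
\noindent\underline{Case 2:} there is no such decomposition.

Let $W\in\Rep(\beta)$ be general. By Lemma~\ref{lem:dpi} and properness, it has no proper nonzero subrepresentation on which $\sigma$ vanishes. By Lemma~\ref{lem:split} and $R_1(\beta)\neq0$, it has none on which $\sigma$ is positive. So $W$ is stable. The bound on $\dim R_p(\beta)$ shows that $\Proj\bigoplus_pR_p(\beta)$ has dimension at most $1$. By Theorem~\ref{th:King}, $\langle\beta,\beta\rangle$ is $1$ or $0$.

If it is $1$, set $\widetilde W=W$. If it is $0$, the stable classes form a curve, and we choose a stable $\widetilde W\in\Rep(\beta)$ not isomorphic to $W$. In both cases $\dim\Hom_Q(W,\widetilde W)=\langle\beta,\beta\rangle$, so $d_{W,\widetilde W}$ is onto. Hence $\ext(\beta,k\beta)=0$ for all $k\geq1$. By Lemma~\ref{lem:dpi}, every representation of dimension $q\beta$ then has a filtration with $q$ subquotients of dimension $\beta$. Applying Lemma~\ref{lem:split} repeatedly, we conclude that $\rho(s)=0$ implies $s=0$.
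\end{proof}

\subsection{Conclusion}

Assume that $\dim R_1(\beta)=2$. By Proposition~\ref{prop:q1}, $R_p(\beta)=\Sym^pR_1(\beta)$ has dimension $p+1$. So $\rho$ is injective by Proposition~\ref{prop:inj}, and it remains to find its image.

Exchanging two of the summands $W_j$ is a base change with determinant $(-1)^{\beta(x)}$ at the vertex $x$. It multiplies the value of $s$ by $(-1)^{p\sigma(\beta)}=1$. So the image of $\rho$ consists of symmetric tensors.

Conversely, for $V_1,\dots,V_p\in\Rep(\alpha)$, the multiplicativity of $\theta$ gives
$$
\rho\big(\theta(V_1\oplus\cdots\oplus V_p,\cdot)\big)=\pm h^{\otimes q},
\qquad\text{where }h=\prod_{i=1}^p\theta(V_i,\cdot)\in R_p(\beta).
$$
The $\theta(V,\cdot)$, for $V\in\Rep(\alpha)$, form an irreducible family spanning the plane $R_1(\beta)$, so their scalar multiples are dense in it. Every binary form is a product of linear forms, so the scalar multiples of these $h$ are dense in $R_p(\beta)$. The image of $\rho$ therefore contains $h^{\otimes q}$ for every $h\in R_p(\beta)$, and such powers span the symmetric tensors. Thus
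$$
R_p(q\beta)\simeq\Sym^q(\Sym^pR_1(\beta)),
$$
which has dimension $\binom{p+q}{q}$. This proves Theorem~\ref{th:quiver} and, by \eqref{eq:LR}, Theorem~\ref{th:main}.\qed

\section{About the other values of $\clmn$}

If $\dim R_1(\beta)=1$, then $\theta=u(W)v(V)$ and $\pi:Z^\circ\longto X^\circ$ is an isomorphism, so $u$ does not vanish on $Z^\circ$. For $s\in R_p(\beta)$, the function $s/u^p$ then extends to an invariant polynomial on $X$, and $R_p(\beta)=\CC u^p$. This is the argument of \cite{BKR}. Proposition~\ref{prop:inj} gives $\dim R_p(q\beta)\leq1$, and equality holds because $\theta(V^{\oplus p},W^{\oplus q})=\pm\theta(V,W)^{pq}$. We recover Theorem~\ref{th:one}.

When $\dim R_1(\beta)>2$, the map $\rho$ need not be injective. An example with a Littlewood-Richardson coefficient equal to $6$ is discussed in \cite[Section~6]{CR}. For quivers, the value $3$ is enough.

\begin{exple}
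Let $Q$ have two vertices and three arrows from the first to the second. Take $\alpha=(1,2)$ and $\beta=(1,1)$, so that $R_1(\beta)$ is the space of linear forms on $\Rep(\beta)=\CC^3$. A point of $\Rep(2\beta)$ is a triple $(A_1,A_2,A_3)$ of $2\times2$ matrices. The discriminant of the quadratic form $\det(z_1A_1+z_2A_2+z_3A_3)$ belongs to $R_3(2\beta)$. It is nonzero, since the form $z_1z_3-z_2^2$ occurs. It vanishes when the $A_i$ are diagonal, so it lies in the kernel of $\rho$.
\end{exple}

\end{document}
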